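\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Multiples in sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of positive integers is non-dividing if none of its elements divides a sum of distinct other elements. Erd\H os asked how large a non-dividing subset of $\{1,\dots,n\}$ can be. We determine this maximum up to a constant factor: it is $\Theta(n^{1/5})$.
\end{abstract}

\maketitle

\section{Introduction}

For a finite subset $A$ of an abelian group, write
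$$S_A:=\Big\{\sum_{x\in B}x \ :\ B\subset A\Big\},$$
the empty sum included, and put $[n]:=\{1,\dots,n\}$. A set $A$ of positive integers is \emph{non-dividing} if no $a\in A$ divides a sum of two or more distinct elements of $A\setminus\{a\}$. The following question of Erd\H os goes back to the late 1960s (see \cite{Straus}, \cite[C16]{Guy} and \cite{Bloom}).

\begin{question}
How large can a non-dividing subset of $[n]$ be?
\end{question}

Call this maximum $F(n)$. A reduction of Straus \cite{Straus}, combined with a construction of Bosznay \cite{Bosznay}, gives
\begin{equation}\label{eq:lower}
F(n)=\Omega(n^{1/5});
\end{equation}
see \cite{ELRSS}. Here is the resulting set.

\begin{example}\label{ex:lower}
Let $a_i:=4m^5+im^3+i^2\in[6m^5]$ for $i\in[m]$. Suppose that $\sum_{i\in I}a_i=\ell a_j$, where $I\neq\emptyset$ and $j\notin I$. Each ratio $a_i/a_j$ is within $1/(2m)$ of $1$, so $\ell=|I|$. Hence
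$$m^3\sum_{i\in I}(i-j)+\sum_{i\in I}(i^2-j^2)=0.$$
The second sum is less than $m^3$ in absolute value, so both sums vanish. This forces $\sum_{i\in I}(i-j)^2=0$, which is absurd.
\end{example}

\begin{remark}
Some authors also forbid one element to divide another. The example meets this requirement, so our result holds under both conventions.
\end{remark}

In a non-dividing set no element is an average of others, and most upper bounds for $F(n)$ come from this weaker property. Erd\H os and Straus \cite{ESt} obtained
\begin{equation}F(n)=O(n^{2/3}).\end{equation}
Erd\H os and S\'ark\"ozy \cite{ESa} lowered this to $O(\sqrt{n\log n})$. Erd\H os, Lev, Rauzy, S\'andor and S\'ark\"ozy \cite{ELRSS} then showed
\begin{equation}F(n)=O(n^{1/2}).\end{equation}
The square root barrier was passed by Conlon, Fox and Pham \cite{CFP}, with
\begin{equation}F(n)\le n^{\sqrt2-1+o(1)},\end{equation}
and Pham and Zakharov \cite{PZ} reached
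\begin{equation}F(n)\le n^{1/4+o(1)}.\end{equation}
Averages alone cannot give more, by \cite{Bosznay}.

We also recall an announcement, made in 2026 on the forum of \cite{Bloom}, that a projective version of the argument in \cite{PZ} gives $F(n)\le n^{1/5+o(1)}$. We have not been able to check it and we do not rely on it. Priority for the exponent $1/5$, and for the use of radial projection, should go to that announcement.

Our result is that \eqref{eq:lower} is the true order of magnitude.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with $F(n)\le Cn^{1/5}$ for every $n\ge1$.
\end{theorem}

The proof requires a version of this statement for lattices of every rank. For a finite set $X\subset\Z^d$ let
$$V(X):=\max_{x_1,\dots,x_d\in X}|\det(x_1,\dots,x_d)|.$$

\begin{definition}\label{def:conf}
A \emph{configuration of rank} $d\ge1$ is a finite set $X\subset\Z^d$ which spans $\R^d$ and has two properties:
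\begin{itemize}
\item[(i)] some linear form $\phi$ on $\R^d$ satisfies $1\le\phi\le2$ on $X$;
\item[(ii)] no integer multiple of an $x\in X$ is a sum of two or more distinct elements of $X\setminus\{x\}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:general}
There is an absolute constant $c>0$ such that every configuration $X$ of rank $d$ satisfies $V(X)\ge c|X|^{6-d}$.
\end{theorem}

If $A\subset[n]$ is non-dividing, then each non-empty set $A\cap(2^{-j-1}n,2^{-j}n]$ is a configuration of rank one. It therefore has at most $(2^{-j}n/c)^{1/5}$ elements. Summing over $j\ge0$ gives Theorem \ref{thm:main}.

{\it Notation.} Constants implied by $O$ and $\Omega$ are absolute unless a subscript shows otherwise. We write $t_+:=\max(t,0)$. A subset of $\Z^d$ \emph{spans} if its linear span is $\R^d$.

\section{The main ideas}

We follow the plan by which Nguyen and Vu \cite{NV} find squares among subset sums. They spend a small part of the set on creating a generalized arithmetic progression (GAP), by the method of Szemer\'edi and Vu \cite{SV}, and this GAP controls the other elements. Those elements are then added in order to move the GAP into a position where it meets the target. If this fails, they have a common divisor. Removing the divisor gives an instance of a more general problem, and the argument is repeated.

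Our target is the set of multiples of an element $x\in X$. There are now two obstructions. The first is geometric: almost all of $X$ may lie on one side of a hyperplane through $0$ and $x$. If this happens for most $x$, the radial projection of $X$ is nearly in convex position. Pham and Zakharov \cite{PZ} introduced the idea of exploiting such convexity by passing to a small cap and iterating.

The second obstruction replaces the common divisor of \cite{NV} by an approximate one. Suppose that $X\subset\Z$, and that $\theta x$ differs from an integer by a tiny amount $\psi(x)$ for every $x\in X$. Then the vectors $(x,\psi(x))$ have small integer determinants, and we can pass to rank two.

\begin{definition}
A \emph{lift} of a finite set $Y\subset\Z^d$ is a function $\psi:Y\to\R$ such that the determinants formed from $d+1$ of the vectors $(y,\psi(y))$ are integers, not all zero.

For $\mu\ge4$, a configuration $X$ is \emph{$\mu$-liftable} if some $X'\subset X$ with $|X\setminus X'|\le\mu^{-1/2}|X|$ has a lift $\psi$ with $|\psi|\le\mu/|X|$.
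\end{definition}

Define the \emph{weight} of a configuration of rank $d$ by
$$w(X):=V(X)|X|^{d-6}.$$
Fix $m_0$. From now on all configurations have at most $m_0$ elements, and $\eta$ denotes the least weight among them. The minimum exists, since $V(X)$ is a positive integer and $d\le|X|\le m_0$. Theorem \ref{thm:general} asks for a lower bound on $\eta$ that does not depend on $m_0$. Note that
\begin{equation}\label{eq:large}
w(X)<1\quad\Longrightarrow\quad d\le5\ \text{ and }\ |X|\ge w(X)^{-1/5}.
\end{equation}
So when $\eta$ is small, every configuration of weight comparable to $\eta$ is large.

Our main lemma says that there are no other obstructions.

\begin{lemma}\label{lem:main}
There is an absolute constant $\mu_*$ with the following property. Let $M\ge1$ and suppose that $\eta$ is small enough in terms of $M$. Let $X$ be a configuration with $w(X)\le M\eta$, and let $\mu_*\le\mu\le|X|^{1/200}$. Then at least one of the following holds.
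\begin{itemize}
\item $X$ is $\mu$-liftable.
\item There is $X_1\subset X$ with $|X\setminus X_1|\le\mu^{-1/2}|X|$ such that every $x\in X_1$ has a non-zero linear form $f$ with $f(x)=0$ and
$$\sum_{y\in X_1}f(y)_+=O\big(\mu^{-1/2}|X|\max_X|f|\big).$$
\end{itemize}
\end{lemma}

The difficulty in iterating this lemma is that we have nothing to spare.

\begin{example}
The sets $\{(1,i,i^2):i\in[t]\}$ and $\{(1,i,j,i^2+j^2):i,j\in[t]\}$ are configurations of ranks three and four. Both have weight $\Theta(1)$, and so do their caps.
\end{example}

Thus passing to a cap gains nothing, while the usual coverings by caps lose a constant factor at each of an unboundedly large number of steps. We avoid this loss in two ways. First, we subdivide convex surfaces in coordinates in which a step costs only a factor $1+O(\mu^{-1/160})$. Second, a lift of a set is a better lift of its subsets. This makes $\mu$ decrease geometrically, so the product of all the factors is bounded. Larger losses occur only at the start and at the end of the process, and the outcome is the following.

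\begin{proposition}\label{prop:raise}
For every $M\ge1$ there is $M'$ such that the following holds when $\eta$ is small enough in terms of $M$. If some configuration of rank $d\le5$ has weight at most $M\eta$, then some configuration of rank $d+1$ has weight at most $M'\eta$.
\end{proposition}

Theorem \ref{thm:general} follows at once. If $\eta$ is below a suitable absolute constant, start from a configuration of weight $\eta$ and apply the proposition at most five times. We obtain a configuration of rank six and weight less than $1$, contrary to \eqref{eq:large}.

\section{Tools from additive combinatorics}

The GAP is supplied by a theorem of Conlon, Fox and Pham \cite[Theorem 1.5]{CFP}, which strengthens the structural results used in \cite{NV,SV}.

\begin{lemma}\label{lem:CFP}
For every $\beta>1$ there are $c,r_0>0$ such that the following holds for large $m$. Let $A\subset[m^\beta]$ have $m$ elements and let $m^{1/2}\le s\le cm/\log m$. Then there are sets $A_0\subset\hat A\subset A$ with $|A_0|\le s$ and $|A\setminus\hat A|\le c^{-1}s\log m$, and integers $r\le r_0$, $z_0$, $q_1,\dots,q_r$ and $L_1,\dots,L_r\ge1$, such that
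\begin{itemize}
\item every element of $\hat A$ equals $\sum p_iq_i$ for some integers $|p_i|\le L_i$;
\item the numbers $z_0+\sum p_iq_i$, with integers $|p_i|\le csL_i$, are distinct and lie in $S_{A_0}$.
\end{itemize}
\end{lemma}

In \cite{CFP} the conclusion is that $\hat A\cup\{0\}$ lies in a GAP $P$, that the dilate $csP$ is proper, and that $S_{A_0}$ contains a translate of $csP$. To get the form above, take the side lengths of $P$ for the $L_i$, discard the sides of length zero, centre the translate and decrease $c$.

Next we record what the minimality of $\eta$ says about subsets.

\begin{lemma}\label{lem:flat}
Let $Y\subset G\subset\Z^d$ be finite sets, where $G$ spans and $Y$ does not. If $1\le|Y|\le m_0$ and $Y$ satisfies (i) and (ii) of Definition \ref{def:conf}, then $\eta\le V(G)|Y|^{d-7}$.
\end{lemma}

\begin{proof}
Regard $Y$ as a configuration of rank $r<d$ in the lattice $\Z^d\cap\operatorname{span}Y$. Choose $r$ elements of $Y$ whose determinant $\Delta$ in this lattice is largest, and extend them by elements of $G$ to a basis of $\R^d$. A basis of $\Z^d\cap\operatorname{span}Y$ extends to one of $\Z^d$, so the resulting $d\times d$ determinant is a non-zero multiple of $\Delta$. Hence $\Delta\le V(G)$, and $\eta\le\Delta|Y|^{r-6}\le V(G)|Y|^{d-7}$.
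\end{proof}

\begin{lemma}\label{lem:subsets}
Let $X$ be a configuration of rank $d\le5$ and size $m$, with $w(X)\le M\eta$.
\begin{itemize}
\item[(a)] Every subset of $X$ with more than $Mm^{5/6}$ elements spans.
\item[(b)] If $X$ is $\mu$-liftable, some configuration of rank $d+1$ has weight at most $32\mu M\eta$.
\item[(c)] If $\psi$ is a lift of $X'\subset X$ with $|\psi|\le m^{-1/2}$, then $\psi$ restricts to a lift of every $Y\subset X'$ with $|Y|>6Mm^{9/10}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $Y\subset X$ does not span, Lemma \ref{lem:flat} gives $|Y|^{7-d}\le Mm^{6-d}$. This proves (a).

Let $\psi$ be a lift of $X'\subset X$. By Cramer's rule the vectors $(x,\psi(x))$, $x\in X'$, generate a lattice. Its covolume is an integer combination of their determinants, so it is at least $1$. In this lattice they form a configuration $X^+$ of rank $d+1$, because (i) and (ii) are inherited through the projection onto $X'$. Expanding determinants along the last coordinate gives
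$$V(X^+)\le(d+1)V(X)\max|\psi|.$$
In (b) we have $|X'|\ge m/2$ and $|\psi|\le\mu/m$. Hence $w(X^+)\le(d+1)2^{5-d}\mu\, w(X)\le32\mu M\eta$.

If the conclusion of (c) fails, the copy of $Y$ in $X^+$ does not span. Lemma \ref{lem:flat} then gives $\eta\le6V(X)m^{-1/2}|Y|^{d-6}$. So $(|Y|/m)^{6-d}\le6Mm^{-1/2}$, and $|Y|\le6Mm^{9/10}$.
\end{proof}

\section{Tools from geometry}

{\it Lattice width.} We use Khinchine's flatness theorem in the following form (see \cite{KL}).

\begin{lemma}\label{lem:width}
There is $C_0\ge1$ with the following property. Let $\Gamma$ be a lattice of full rank in a real space $E$ with $1\le\dim E\le5$, and let $K\subset E$ be a convex body with $K=-K$. If some translate of $K$ misses $\Gamma$, then some non-zero linear form $\psi$ is integer-valued on $\Gamma$ and satisfies $|\psi|\le C_0$ on $K$.
\end{lemma}

{\it Approximate normals.} In this section and the next, sets of points may contain repetitions, and points are counted with multiplicity. We work in $\R^k$ with $1\le k\le4$, and $\mathcal B$ is the ball of radius $10$ about the origin.

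\begin{lemma}\label{lem:trim}
Let $Y\subset\mathcal B$ have $N$ points and let $0<\delta\le1$. Suppose that each $y\in Y$ has a unit vector $\nu(y)$ with $\sum_{y'\in Y}(\nu(y)\cdot(y'-y))_+\le\delta N$. Then one can delete $O(\delta^{1/2}N)$ points so that $\nu(y)\cdot(y'-y)\le41\delta^{1/8}$ for all remaining $y,y'$.
\end{lemma}

\begin{proof}
Put $\beta:=\delta^{1/8}$ and cut the unit sphere into $O(\beta^{-3})$ parts of diameter at most $\beta$. Consider a part containing some $\nu(y)$, and fix a vector $\nu_*$ in it. Among the points $y$ whose $\nu(y)$ lies in this part, let $y_0$ minimize $\nu_*\cdot y$. Delete the points $y'$ with $\nu(y_0)\cdot(y'-y_0)>\beta$. There are at most $\delta N/\beta$ of them, so over all parts we delete $O(\delta^{1/2}N)$ points.

If $\nu(y)$ lies in this part and $y'$ survives, then
$$\nu(y)\cdot(y'-y)\le\nu_*\cdot(y'-y_0)+20\beta\le\nu(y_0)\cdot(y'-y_0)+40\beta\le41\beta.\qedhere$$
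\end{proof}

The rest of this section rests on the classical device of adding to a point its normal vector, as in Minty \cite{Minty} and Dudley \cite{Dudley}.

\begin{lemma}\label{lem:corner}
Let $k\ge2$, $0<\rho,\theta\le1$ and $Y\subset\mathcal B$. Suppose that each $y\in Y$ has unit vectors $\nu_0(y),\nu_1(y)$ with $\nu_i(y)\cdot(y'-y)\le\rho^2$ for all $y'\in Y$ and $i=0,1$. Then the points at which the angle between $\nu_0$ and $\nu_1$ has sine at least $\theta$ can be covered by $O(\theta^{-1}\rho^{2-k})$ balls of radius $4\rho$.
\end{lemma}

\begin{proof}
Take a maximal $4\rho$-separated set $W$ of such points. For $y\in W$ let $\Delta_y$ be the triangle with vertices $0,\nu_0(y),\nu_1(y)$. If $y\ne y'$, $\nu\in\Delta_y$ and $\nu'\in\Delta_{y'}$, then $(y-y')\cdot(\nu-\nu')\ge-2\rho^2$. Therefore
$$|(y+\nu)-(y'+\nu')|^2\ge16\rho^2-4\rho^2>(2\rho)^2.$$
So the $\rho$-neighbourhoods of the triangles $y+\Delta_y$ are disjoint. Each has volume $\Omega(\theta\rho^{k-2})$, and all lie in a ball of radius $12$. This bounds $|W|$.
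\end{proof}

{\it Patches.} For $k\ge2$ write points of $\R^k$ as $y=(u,h)$, with $u\in\R^{k-1}$ and $h\in\R$.

\begin{definition}
Let $0<\ep\le1$. An \emph{$\ep$-patch} is a finite set $Y\subset\R^k$ together with a \emph{slope} $\xi=\xi(y)\in\R^{k-1}$ for each $y=(u,h)\in Y$, such that all the vectors $u+\xi$ lie in one axis-parallel unit cube and
\begin{equation}\label{eq:patch}
h'\ge h+\xi(y)\cdot(u'-u)-\ep\qquad\text{for all }y=(u,h),\ y'=(u',h')\in Y.
\end{equation}
The patch is \emph{normalized} if $Y\subset\mathcal B$ and all slopes have length at most $3$.
\end{definition}

Every patch can be normalized by a volume-preserving affine map. Indeed, choose a point $(u_0,h_0)$ of it, with slope $\xi_0$. Apply
$$(u,h)\mapsto(u-u_0,\ h-h_0-\xi_0\cdot(u-u_0))$$
and subtract $\xi_0$ from all slopes. The result is an $\ep$-patch which contains the origin with slope zero. Comparing any point with the origin in \eqref{eq:patch} gives $-\ep\le h\le\xi\cdot u+\ep$. Hence $|u|^2+|\xi|^2\le|u+\xi|^2+4\ep\le7$ and $|h|\le5$.

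The next lemma is the step that loses almost nothing.

\begin{lemma}\label{lem:zoom}
Let $2\le k\le4$ and $K\ge1$. Let $0<\ep'\le\ep$, with $\ep$ small enough in terms of $K$. Let $Y$ be a normalized $\ep$-patch with $N\ge\ep^{-8}$ points. Assume that
\begin{itemize}
\item[(a)] every convex set of volume $v$ contains at most $K(v^{1/(5-k)}N+N^{5/6})$ points of $Y$;
\item[(b)] each $y\in Y$ has a unit vector $\nu(y)$ with $\nu(y)\cdot(y'-y)\le\ep'$ for all $y'\in Y$.
\end{itemize}
Then there are $Y'\subset Y$ and an affine map $L$ such that $LY'$ is a normalized $16\ep'$-patch and
$$|Y'|=(1+O_K(\ep^{1/8}))\,2^{1-k}N,\qquad|\det L|=(1+O(\ep^{1/8}))\,2^{k+1}.$$
\end{lemma}

We prove Lemma \ref{lem:zoom} in Section \ref{sec:zoom} and Lemma \ref{lem:main} in Section \ref{sec:main}. Sections \ref{sec:low} and \ref{sec:high} combine them to prove Proposition \ref{prop:raise}.

\section{Proof of Lemma \ref{lem:zoom}}\label{sec:zoom}

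Put $\rho:=\ep^{1/2}$ and $\theta:=\ep^{1/8}$. Let $\nu_0(y)$ be the unit vector in the direction $(\xi(y),-1)$. By \eqref{eq:patch}, $\nu_0(y)\cdot(y'-y)\le\rho^2$ for all $y,y'\in Y$. We first show that $\nu$ is close to $\nu_0$ at most points.

By Lemma \ref{lem:corner} and (a), the number of points where the angle between $\nu_0$ and $\nu$ has sine at least $\theta$ is
$$O_K\Big(\theta^{-1}\rho^{2-k}\big(\rho^{k/(5-k)}N+N^{5/6}\big)\Big)=O_K(\theta N).$$
Here we used $N\ge\ep^{-8}$, and the fact that $2-k+k/(5-k)\ge1/2$ for $k=2,3,4$. Discard these points.

At each remaining point, either $|\nu-\nu_0|\le2\theta$ or $|\nu+\nu_0|\le2\theta$. If the second inequality held at some $y$, then $|\nu_0(y)\cdot(y'-y)|=O(\theta)$ for every $y'\in Y$. All $N$ points would lie in a convex set of volume $O(\theta)$, contradicting (a). So the first inequality holds throughout.

Since $|\xi|\le3$, the last coordinate of $\nu$ is now at most $-1/4$. Thus $\nu$ is a positive multiple of $(\xi',-1)$, where $|\xi'-\xi|=O(\theta)$. By (b), the new slopes $\xi'$ satisfy \eqref{eq:patch} with error $4\ep'$.

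The vectors $u+\xi'$ lie in an axis-parallel cube of side $2/\lambda$, where $2-O(\theta)\le\lambda\le2$. Cut it into $2^{k-1}$ cubes of side $1/\lambda$. One of them accounts for at least $(1-O_K(\theta))2^{1-k}N$ points. Let $Y'$ consist of these points, with any surplus discarded.

The map $(u,h)\mapsto(\lambda u,\lambda^2h)$ has determinant $\lambda^{k+1}$. With the slopes $\lambda\xi'$, it turns $Y'$ into a $16\ep'$-patch. Normalizing this patch completes the proof. \qed

\section{Proof of Lemma \ref{lem:main}}\label{sec:main}

Let $d$ be the rank of $X$, and put $m:=|X|$ and $V:=V(X)$. By \eqref{eq:large} we may assume that $d\le5$, that $V\le m^{6-d}$, and that $m$ is large in terms of $M$.

\subsection{Creating the GAP}
Choose $b_1,\dots,b_d\in X$ with determinant $\pm V$. For $v=\sum v_ib_i$ put $\|v\|:=\max|v_i|$. By Cramer's rule, $Vv_i\in\Z$ for $v\in\Z^d$, and $\|x\|\le1$ for $x\in X$. With $R:=m^8$, define a homomorphism $\iota:\Z^d\to\Z$ by
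$$\iota(v):=\sum_{i=1}^dVv_i\big(R^{i-1}+R^d\lfloor R\phi(b_i)\rfloor\big).$$
For $x\in X$ we have $\iota(x)=VR^{d+1}(\phi(x)+O(1/R))$, so $\iota(X)\subset[m^{54}]$. If $\|v\|\le m^2$, then $|Vv_i|<R$ for all $i$. Reducing modulo $R,R^2,\dots,R^d$ in turn shows that
\begin{equation}\label{eq:inj}
\iota(v)=0\ \text{ and }\ \|v\|\le m^2\quad\Longrightarrow\quad v=0.
\end{equation}

Apply Lemma \ref{lem:CFP} to $\iota(X)$ with $s:=\lceil m^{0.99}\rceil$, and let $X_0\subset\hat X\subset X$ correspond to $A_0\subset\hat A$. Put
$$P:=\{p\in\Z^r:|p_i|\le csL_i\text{ for all }i\}.$$
For $p\in P$ choose $g(p)\in S_{X_0}$ with $\iota(g(p))=z_0+\sum p_iq_i$. The map $g$ is injective and $\|g(p)\|\le s$. By \eqref{eq:inj}, the difference $g(p+e_i)-g(p)$ does not depend on $p$, where $e_i$ is the $i$-th unit vector. Hence there are $z\in S_{X_0}$ and a linear map $\pi:\R^r\to\R^d$, sending $\Z^r$ into $\Z^d$, with
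\begin{equation}\label{eq:gap}
g(p)=z+\pi(p)\in S_{X_0}\qquad(p\in P).
\end{equation}

For $x\in\hat X$ choose $\hat x\in\Z^r$ with $|\hat x_i|\le L_i$ and $\sum\hat x_iq_i=\iota(x)$. Then $\pi(\hat x)=x$, again by \eqref{eq:inj}. Since $\hat X$ spans by Lemma \ref{lem:subsets}(a), the map $\pi$ is onto. Let $\hat z$ be the sum of the $\hat x$ over a subset of $X_0$ with sum $z$, so that $\pi(\hat z)=z$.

\subsection{The other elements span robustly}
At most $(2s+1)^dV$ points of $\Z^d$ have norm at most $s$. As $g$ is injective,
$$L_1\cdots L_r=O(s^{d-r}V).$$
In particular $s^r=O(m^6)$, so $r\le6$.

We claim that for every $Y\subset\hat X$ with $|Y|\ge m/2$, the vectors $\hat y$, $y\in Y$, span $\R^r$. These vectors inherit (i) and (ii) through $\pi$. If they did not span, Lemma \ref{lem:flat}, with $G$ the box $\{p\in\Z^r:|p_i|\le L_i\}$, would give
$$\eta\le r!\,L_1\cdots L_r\,|Y|^{r-7}=O\big((m/s)^{r-d}m^{-1}w(X)\big)=O(m^{-0.95}M\eta).$$
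This is false for large $m$, and the claim follows.

Put $X_1:=\hat X\setminus X_0$. Since $\mu\le m^{1/200}$, we have
$$|X\setminus X_1|=O(s\log m)\le\tfrac12\mu^{-1/2}m.$$
By the claim,
$$Z:=\Big\{\sum_{y\in X_1}t_y\hat y:|t_y|\le1\Big\}$$
is a symmetric convex body in $\R^r$. Let $E:=\ker\pi$. Then $\Gamma:=E\cap\Z^r$ is a lattice of full rank in $E$. Put $\tau:=2C_0\mu^{-1/2}$, and choose $\mu_*\ge4$ so that $\tau\le1/6$. Note that $s\le\tau m$.

\subsection{The arithmetic obstruction}
Suppose first that some translate of $\tau(Z\cap E)$ in $E$ misses $\Gamma$. Then $E\ne0$. Lemma \ref{lem:width} gives a non-zero linear form $\psi$ on $E$, integer-valued on $\Gamma$, with $|\psi|\le\mu^{1/2}/2$ on $Z\cap E$. By the Hahn--Banach theorem it extends to $\R^r$ with the same bound on $Z$. This bound says that
$$\sum_{y\in X_1}|\psi(\hat y)|\le\tfrac12\mu^{1/2}.$$
So the set $X':=\{y\in X_1:|\psi(\hat y)|\le\mu/m\}$ satisfies $|X\setminus X'|\le\mu^{-1/2}m$.

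We check that $y\mapsto\psi(\hat y)$ is a lift of $X'$. Extend a basis of $\Gamma$ by $d$ vectors to a basis of $\Z^r$. The map $(\pi,\psi)$ sends the basis of $\Gamma$ into $\{0\}\times\Z$, and the other $d$ vectors into $\Z^d\times\R$. Thus any $d+1$ images of basis vectors have integer determinant. By multilinearity the same holds for any $d+1$ vectors in $(\pi,\psi)(\Z^r)$.

The map $(\pi,\psi)$ is onto $\R^{d+1}$, because $\pi$ is onto and $\psi$ does not vanish on $E$. The vectors $\hat y$, $y\in X'$, span $\R^r$ by the claim. So the determinants of the vectors $(y,\psi(\hat y))$ are not all zero. Hence $X$ is $\mu$-liftable.

\subsection{The geometric obstruction}
Suppose now that every translate of $\tau(Z\cap E)$ in $E$ meets $\Gamma$. Fix $x\in X_1$ and put $W:=X_1\setminus\{x\}$. We shall show that the point
$$v:=-z-2\tau\sum_{y\in W}y$$
lies outside the closed convex set
$$\mathcal C:=\R x+\Big\{\sum_{y\in W}\alpha_yy:0\le\alpha_y\le\tfrac12\Big\}.$$
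This suffices. A linear form $f$ separating $v$ from $\mathcal C$ is non-zero, vanishes at $x$, and satisfies
$$\tfrac12\sum_{y\in X_1}f(y)_+<f(v)\le(s+2\tau m)\max_X|f|\le3\tau m\max_X|f|.$$
This is the second alternative of the lemma.

Assume that $v\in\mathcal C$. Then for suitable $\alpha_y\in[0,\frac12]$ and a real number $\ell_0$,
$$\hat z+\sum_{y\in W}(2\tau+\alpha_y)\hat y-\ell_0\hat x\in E.$$
Adding a suitable point of $\tau Z$ moves this vector into $\Gamma$. We obtain $\ell\in\R$, $\gamma\in\Gamma$ and coefficients $\lambda_y\in[\tau,\frac12+3\tau]\subset[0,1]$ with
\begin{equation}\label{eq:frac}
\hat z+\sum_{y\in W}\lambda_y\hat y=\ell\hat x+\gamma.
\end{equation}

Consider the polytope of all coefficient vectors in $[0,1]^W$ that give the same values of $\sum\lambda_y\hat y$ and $\sum\lambda_y$. Replace $(\lambda_y)$ by one of its vertices. Then \eqref{eq:frac} still holds, and at most $r+1\le7$ coefficients are not integers. The set $U:=\{y:\lambda_y=1\}$ has at least $\tau|W|-7\ge2$ elements. Put
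$$p:=\lfloor\ell\rfloor\hat x+\gamma-\hat z-\sum_{y\in U}\hat y=\sum_{0<\lambda_y<1}\lambda_y\hat y-(\ell-\lfloor\ell\rfloor)\hat x.$$
The first expression shows that $p\in\Z^r$, and the second that $|p_i|\le8L_i$. So $p\in P$. Applying $\pi$ and using \eqref{eq:gap}, we get
$$\lfloor\ell\rfloor x=g(p)+\sum_{y\in U}y,\qquad g(p)\in S_{X_0}.$$
The sets $X_0$, $U$ and $\{x\}$ are pairwise disjoint, so this contradicts (ii). \qed

\section{Proof of Proposition \ref{prop:raise}: ranks one and two}\label{sec:low}

We begin with preparations that serve for all ranks. Let $X$ have rank $d\le5$ and weight at most $M\eta$. The constants are chosen in the following order. First, $M_1\ge24M$ is an absolute multiple of $M$, specified in Section \ref{sec:high}. Next, $\mu_{\min}$ is large in terms of $M_1$, and $M':=32\mu_{\min}M_1$. Finally, $\eta$ is small in terms of all of these. Assume, for a contradiction, that no configuration of rank $d+1$ has weight at most $M'\eta$.

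For a spanning set $Y\subset X$ define
$$\mu(Y):=\inf\Big(\{|Y|^{1/200}\}\cup\{\mu\ge4:Y\text{ is $\mu$-liftable}\}\Big).$$
Call $Y$ \emph{light} if it spans and $w(Y)\le M_1\eta$. By Lemma \ref{lem:subsets}(b) and \eqref{eq:large},
\begin{equation}\label{eq:mu}
\mu(Y)\ge\mu_{\min}\qquad\text{for every light }Y.
\end{equation}
A light set $Y$ is not $\frac12\mu(Y)$-liftable. It therefore satisfies the second alternative of Lemma \ref{lem:main} with the parameter $\frac12\mu(Y)$.

\subsection{Rank one}
No non-zero linear form on $\R$ vanishes at an element of $X$. So the light set $X$ cannot satisfy the second alternative, and we have our contradiction.

\subsection{Radial projection}
From now on $d\ge2$ and $k:=d-1$. A \emph{chart} is an affine bijection $T$ from the hyperplane $\{\phi=1\}$ to $\R^k$. For $y\in X$ we abbreviate $T(y/\phi(y))$ to $Ty$. There is a number $J(T)>0$ such that
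$$|\det(y_1,\dots,y_d)|=J(T)\,\phi(y_1)\cdots\phi(y_d)\operatorname{vol}\operatorname{conv}(Ty_1,\dots,Ty_d)$$
for all $y_1,\dots,y_d\in X$. Moreover $J(LT)=J(T)/|\det L|$ for an invertible affine map $L$. Define the \emph{cost}
$$\kappa(Y,T):=J(T)|Y|^{d-6}.$$
If $Y$ spans and $TY$ lies in a convex set of volume $v$, then
\begin{equation}\label{eq:cost}
w(Y)\le32\,v\,\kappa(Y,T).
\end{equation}
In particular $w(Y)\le C_1\kappa(Y,T)$ whenever $TY\subset\mathcal B$, for an absolute constant $C_1\ge1$.

Let $T_*$ be a chart sending a simplex of largest volume, with vertices in the projection of $X$, to $\operatorname{conv}(0,e_1,\dots,e_k)$. By maximality, $T_*X\subset[-1,1]^k\subset\mathcal B$. Also $\kappa(X,T_*)\le k!\,w(X)\le24M\eta$.

\begin{lemma}\label{lem:prep}
Let $Y$ be light and put $\mu:=\mu(Y)$. Let $T$ be a chart with $TY\subset\mathcal B$ and $\kappa(Y,T)\le M_1\eta$. Then there is $Y^*\subset Y$ with $|Y^*|\ge(1-O(\mu^{-1/4}))|Y|$ such that the following hold.
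\begin{itemize}
\item[(a)] A convex set of volume $v$ contains $O(M_1)\big(v^{1/(5-k)}|Y|+|Y|^{5/6}\big)$ points of $TY$.
\item[(b)] Each $y\in Y^*$ has a unit vector $\nu(y)$ with $\nu(y)\cdot(Ty'-Ty)\le O(\mu^{-1/16})$ for all $y'\in Y^*$.
\item[(c)] Every $Y'\subset Y^*$ with $\mu^{-1/2}|Y|\le|Y'|\le0.6|Y|$ spans, and $\mu(Y')\le0.998\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y'$ be the set of elements counted in (a). If $Y'$ does not span, use Lemma \ref{lem:subsets}(a). Otherwise \eqref{eq:cost} gives
$$\eta\le w(Y')\le32vM_1\eta\,(|Y|/|Y'|)^{5-k},$$
and (a) follows.

For (b), take the set $Y_1$ and the forms $f$ from Lemma \ref{lem:main}. The form attached to $y$ is a non-zero affine function on $\{\phi=1\}$ that vanishes at $y/\phi(y)$. After positive scaling,
$$f(y')=\phi(y')\,\nu(y)\cdot(Ty'-Ty)$$
for a unit vector $\nu(y)$, and then $|f|\le40$ on $Y$. So Lemma \ref{lem:trim} applies to $TY_1$ with $\delta=O(\mu^{-1/2})$. It yields a set $Y^*$ of the required size satisfying (b).

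In (c) we have $|Y'|\ge|Y|^{0.99}$, so $Y'$ spans by Lemma \ref{lem:subsets}(a). If $\mu=|Y|^{1/200}$, then $\mu(Y')\le0.6^{1/200}\mu\le0.998\mu$.

Otherwise $Y$ is $\mu'$-liftable for some $\mu'\in[\mu,1.01\mu]$, with a lift $\psi$. Remove from $Y^*$ the at most $\mu^{-1/2}|Y|$ elements outside the domain of $\psi$. By Lemma \ref{lem:subsets}(c), $\psi$ restricts to a lift of every $Y'$ as in (c). Since $|\psi|\le\mu'/|Y|$, the set $Y'$ is $(\mu'|Y'|/|Y|)$-liftable. This parameter lies between $4$ and $0.61\mu$, which proves (c).
\end{proof}

\subsection{Rank two}
Here $k=1$. Apply Lemma \ref{lem:prep} to $X$ and $T_*$. Each $\nu(y)$ is $\pm1$, so at least $|X|/4$ elements have the same $\nu(y)$. By (b), their images lie in an interval of length $O(\mu_{\min}^{-1/16})$. This contradicts (a).

\section{Proof of Proposition \ref{prop:raise}: ranks three to five}\label{sec:high}

We keep the assumptions of Section \ref{sec:low}, now with $2\le k\le4$.

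\subsection{The first patch}
Apply Lemma \ref{lem:prep} to $X$ and $T_*$, obtaining $X^*$. Every $\nu(y)$ has a coordinate of absolute value at least $1/2$. After permuting the coordinates and possibly changing a sign, at least $|X^*|/8$ of these vectors have last coordinate at most $-1/2$.

Write each of them as a positive multiple of $(\xi,-1)$. Then $|\xi|\le2$, and \eqref{eq:patch} holds for the corresponding points with error $O(\mu(X)^{-1/16})$. The vectors $u+\xi$ are bounded. So we can select $Y_0\subset X^*$, with $|Y_0|=\Omega(|X|)$ and $|Y_0|\le0.6|X|$, for which they lie in one axis-parallel unit cube.

By Lemma \ref{lem:prep}(c), $Y_0$ spans and $\mu(Y_0)\le\mu(X)$. Since $\mu(X)\ge\mu_{\min}$ is large, the error in \eqref{eq:patch} is at most $\mu(X)^{-1/20}\le\mu(Y_0)^{-1/20}$. Normalizing, we obtain a chart $T_0$ such that $T_0Y_0$ is a normalized $\mu(Y_0)^{-1/20}$-patch and
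$$\kappa(Y_0,T_0)\le C_2M\eta.$$
Here $C_2\ge24$ is an absolute constant, independent of $M_1$. We take $M_1:=2C_1C_2M$.

\subsection{The iteration}
We construct spanning sets $Y_0\supsetneq Y_1\supsetneq\cdots$ and charts $T_j$. With $\mu_j:=\mu(Y_j)$, they will satisfy the following for every $j$:
\begin{itemize}
\item $T_jY_j$ is a normalized $\mu_j^{-1/20}$-patch;
\item $\kappa(Y_j,T_j)\le2C_2M\eta$;
\item $\mu_j\le0.998\mu_{j-1}$ if $j\ge1$.
\end{itemize}
Since $X$ is finite, this is the desired contradiction.

Suppose that the construction has reached $Y_j$. By \eqref{eq:cost}, $Y_j$ is light, so $\mu_j\ge\mu_{\min}$ by \eqref{eq:mu}. Take $Y_j^*$ from Lemma \ref{lem:prep}. We apply Lemma \ref{lem:zoom} to the patch $T_jY_j^*$, with
$$K=O(M_1),\qquad\ep=\mu_j^{-1/20},\qquad\ep'=O(\mu_j^{-1/16}).$$
Its hypotheses (a) and (b) are parts (a) and (b) of Lemma \ref{lem:prep}. Also $16\ep'\le\ep$ and $|Y_j^*|\ge\mu_j^{200}/2\ge\ep^{-8}$.

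We obtain $Y_{j+1}\subset Y_j^*$ and a chart $T_{j+1}=LT_j$ with
\begin{align*}
|Y_{j+1}|&=\big(1+O_M(\mu_j^{-1/160})\big)\,2^{1-k}|Y_j|,\\
J(T_{j+1})&=\big(1+O(\mu_j^{-1/160})\big)\,2^{-k-1}J(T_j).
\end{align*}
In particular $|Y_j|/9\le|Y_{j+1}|\le0.6|Y_j|$. By Lemma \ref{lem:prep}(c), $Y_{j+1}$ spans and $\mu_{j+1}\le0.998\mu_j$. The new patch is normalized, and its error is $16\ep'\le\mu_j^{-1/20}\le\mu_{j+1}^{-1/20}$.

It remains to bound the cost. Since $d-6=k-5$ and
$$(1-k)(k-5)-(k+1)=-(k-2)(k-3)\le0,$$
we have
$$\kappa(Y_{j+1},T_{j+1})\le\big(1+O_M(\mu_j^{-1/160})\big)\,\kappa(Y_j,T_j).$$
The same estimate holds at every earlier step, and $\mu_i\ge0.998^{\,i-j}\mu_{\min}$ for $i\le j$. Summing a geometric series gives
$$\kappa(Y_{j+1},T_{j+1})\le\exp\big(O_M(\mu_{\min}^{-1/160})\big)\,\kappa(Y_0,T_0)\le2C_2M\eta,$$
as $\mu_{\min}$ is large in terms of $M$.

This completes the construction. Proposition \ref{prop:raise} is proved, and with it Theorems \ref{thm:general} and \ref{thm:main}. \qed

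\end{document}
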